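\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A Short Construction of Low Entropy Flows with Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mramor and Wang that mean curvature flow with surgery exists, with uniform parameters, for noncollapsed mean convex hypersurfaces of entropy below $\Lambda_{n-2}$. Averaging Huisken's Gaussian over its center produces a quantity that is monotone across ordinary surgeries, so no special cap is needed. The necks are then found along shortest paths, without a canonical neighborhood theorem.
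\end{abstract}

\maketitle

\section{Introduction.}

The entropy $\lambda(M)$ of a hypersurface $M\subset\R^{n+1}$, due to Colding and Minicozzi \cite{CM}, is scale invariant and does not increase along the mean curvature flow. A bound on it therefore limits the singularities that can form. Write $\Lambda_k$ for the entropy of $S^k\times\R^{n-k}$. Stone \cite{St} showed that
$$\Lambda_1>\Lambda_2>\dots>\Lambda_n .$$
Below $\Lambda_{n-2}$ only $S^n$ and $S^{n-1}\times\R$ remain from this list. These are the singularity models of 2-convex flows, for which surgery was constructed by Huisken and Sinestrari \cite{HS}, Brendle and Huisken \cite{BH}, and Haslhofer and Kleiner \cite{HK1}. Mramor and Wang \cite[Theorem 1.1]{MW} showed that the entropy bound can take the place of 2-convexity. This article gives a simpler proof of their theorem, which we state with the uniformity made explicit.

\begin{thm}\label{main}
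Let $n\ge3$, $\alpha,\gamma>0$ and $\Pi<\Lambda_{n-2}$. Denote by $\mathcal M$ the class of closed $\alpha$-noncollapsed hypersurfaces $M\subset\R^{n+1}$ with $H<\gamma$ and $\lambda(M)<\Pi$. For each $0<\delta\le\bar\delta(n,\alpha)$ there is $\Theta=\Theta(n,\alpha,\Pi,\delta)$ such that, whenever
\begin{equation}\label{ratios}
\frac{H_{trig}}{H_{neck}},\quad \frac{H_{neck}}{H_{th}},\quad \frac{H_{neck}}{\gamma}\ \ge\ \Theta ,
\end{equation}
every $M\in\mathcal M$ is the initial condition of a mean curvature flow with surgery with parameters $\delta,H_{th},H_{neck},H_{trig}$. This flow vanishes after finitely many surgeries.
\end{thm}

For $n=2$ mean convexity is the same as 2-convexity, so \cite{HK1} applies with no entropy bound. The method also identifies the discarded pieces, which gives the topological conclusion of \cite[Corollary 1.2]{MW}.

\begin{cor}\label{topology}
The parameters can be chosen, depending only on $n,\alpha,\gamma,\Pi$, so that every discarded component is diffeomorphic to $D^{n+1}$ or $D^n\times S^1$. Consequently each connected $M\in\mathcal M$ is diffeomorphic to $S^n$ or to a connected sum of copies of $S^{n-1}\times S^1$.
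\end{cor}

The proof in \cite{MW} keeps the entropy below $\Pi$ at every scale. To do so it builds a low entropy cap out of a neckpinch, and it controls the tilting of necks through \cite{GH} and the \L ojasiewicz inequalities of \cite{CM2}. It then repeats the canonical neighborhood and existence arguments of \cite{HK1}. Our starting point is that the entropy is needed only to identify a blow-down, so only scales much larger than the surgery radius matter. At those scales a short averaging argument (Lemma \ref{gauss}) suffices, for the usual cap and for any number of surgeries. From \cite{HK1} we take only the gluing of a cap and the compactness theorem for noncollapsed flows with surgery. Neither involves entropy or global 2-convexity, and both also underlie \cite{MW}.

There are several later constructions. Daniels-Holgate \cite{DH} treats any flow with only spherical and neckpinch singularities, using the resolution of the mean convex neighborhood conjecture; his parameters depend on the individual hypersurface. Haslhofer \cite{Has} treats mean convex surfaces in $\R^3$ by means of weak limits. Sz\'ekelyhidi \cite{Sz} treats all mean convex hypersurfaces with a different notion of surgery, in which the flow is perturbed so as to pass through nondegenerate singularities.

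Several ideas below come from earlier work. That surgery lowers a weighted area when the weight is nearly constant on the surgery region is used in \cite[Claim 2.17]{HK1} and \cite[Section 3.3]{MW}. Averaging makes this apply to every surgery, so there are no error terms to sum. Superpositions of heat kernels appear in Hamilton's monotonicity formula \cite{Ham}, and Kim and Tonegawa \cite{KT} combine weights of bounded logarithmic gradient with area reducing deformations. Brendle \cite{Br} found a different monotone quantity for surgery in $\R^3$, involving the mean curvature. The use of entropy to restrict a blow-down is from \cite[Proposition 3.1]{MW}. Detecting a neck from a line in a limit goes back to Perelman \cite[Section 4]{P}, and we borrow this and other steps from \cite[Section 4]{HK1}. Finding separating necks on minimizing geodesics is modeled on the Ricci flow argument of \cite{BBBMP}; see also \cite[Section 6.2]{Mai}.

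Section 2 collects definitions and the quoted results. Theorem \ref{main} is proved in Section 3 and Corollary \ref{topology} in Section 4. Section 5 contains closing remarks.

\section{Preliminaries.}

We work with the domains $K_t$ bounded by the moving hypersurfaces, and we write $\kappa_1$ for the smallest principal curvature.

\subsection{Noncollapsed mean curvature flow}
A smooth domain with $H>0$ is \emph{$\alpha$-noncollapsed} if each boundary point $p$ has interior and exterior tangent balls of radius $\alpha/H(p)$. We also allow half-spaces. Smooth compact flows preserve this condition \cite{A}. It gives $|A|^2\le n\alpha^{-2}H^2$, so the flow stays smooth while $H$ is bounded. If $H<\gamma$ initially, the maximum principle for $\partial_tH=\Delta H+|A|^2H$ then shows that
\begin{equation}\label{time}
H\le 2\gamma\qquad\text{for }\ t\le \frac{3\alpha^2}{8n\gamma^2}.
\end{equation}
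We need the following description of blow-downs.

\begin{thm}[{\cite[Theorem 1.14]{HK2}}]\label{blowdown}
Let $L_t\subset\R^{n+1}$, $t\le0$, be a smooth ancient $\alpha$-noncollapsed flow other than a static half-space. Then for some $t_i\to-\infty$ and some $1\le k\le n$, the hypersurfaces $|t_i|^{-1/2}\partial L_{t_i}$ converge smoothly on compact sets to a rotation of $S^k(\sqrt{2k})\times\R^{n-k}$.
\end{thm}

\subsection{Mean curvature flow with surgery}
A flow has a \emph{strong $\delta$-neck} with center $q$ and radius $s$ at time $t_0$ if the rescaled flow $s^{-1}(K_{t_0+s^2t}-q)$ is $\delta$-close in $C^{\lfloor1/\delta\rfloor}$, on $B(0,1/\delta)\times(-1,0]$, to a shrinking solid cylinder $D^n\times\R$ with radius $1$ at $t=0$. A \emph{standard cap} is a smooth convex domain that equals a solid unit half-cylinder outside a ball of radius $10$.

We use the gluing of \cite[Definition 2.4, Convention 2.11 and Section 3]{HK1}, which is a local operation on the neck. It comes with a standard cap having $H>0$ and with constants $\Gamma\ge10$, $0<\omega<1$ and $C_\ell$, all of which we fix in terms of $n$. For small $\delta\le1/(10\Gamma)$, it replaces a domain $K^-$ that has a strong $\delta$-neck by a smooth domain $K^\sharp\subset K^-$. With $B=B(q,5\Gamma s)$, the following hold.
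\begin{enumerate}
\item[(S1)] $K^\sharp=K^-$ outside $B$.
\item[(S2)] $|\nabla^\ell A|\le C_\ell s^{-1-\ell}$ on $\partial K^\sharp\cap B$.
\item[(S3)] Each negative value of $\kappa_1/H$ on $\partial K^\sharp\cap B$ is at least some value of $\kappa_1/H$ on $\partial K^-\cap B$.
\item[(S4)] In $B(0,10\Gamma)$, the domain $s^{-1}(K^\sharp-q)$ is $\delta'(\delta)$-close to two disjoint standard caps at distance $\Gamma$ from the origin, where $\delta'(\delta)\to0$ as $\delta\to0$. If the neck is a strong $\hat\delta$-neck with $\hat\delta<\delta$, this holds with $\delta'(\hat\delta)$.
\item[(S5)] $|\partial K^\sharp\cap B|\le\omega\,|\partial K^-\cap B|$.
\end{enumerate}

Decreasing $\alpha$ only enlarges $\mathcal M$, so we take $\alpha$ below a dimensional constant. Then the gluing preserves $\alpha$-noncollapsing. At boundary points in $B(q,8\Gamma s)$ this follows from (S4). At the other points the exterior ball survives because $K^\sharp\subset K^-$. The interior ball survives because any ball in $K^-$ that meets $B$ has radius less than $2s$, and so lies in $B(q,8\Gamma s)$.

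A family of disjoint necks in $K$ \emph{separates} two sets lying outside the necks if no path in $K\setminus\bigcup_qB(q,3s)$ joins them. Each half of a neck is a collar, so it is equivalent to delete the whole necks, or to require that no component of $K^\sharp$ meet both sets.

\begin{defn}\label{def}
An \emph{$(\alpha,\delta)$-flow with surgery radius $s$} is a finite succession of smooth compact $\alpha$-noncollapsed flows. At each transition time, some disjoint strong $\delta$-necks of radius $s$ in the final slice $K_t^-$ are replaced by caps, giving $K_t^\sharp$. Some components are then discarded, giving the next initial slice $K_t^+$.

It is a \emph{mean curvature flow with surgery} with parameters $\delta,H_{th},H_{neck},H_{trig}$ if $s=(n-1)/H_{neck}$ and:
\begin{enumerate}
\item $H\le H_{trig}$, and the transition times are exactly those at which $H_{trig}$ is attained;
\item the necks used form a minimal family separating $\{H=H_{trig}\}$ from $\{H\le H_{th}\}$ in $K_t^-$;
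\item the discarded components are exactly those with $H>H_{th}$ everywhere, and they contain exactly one cap of each facing pair.
\end{enumerate}
\end{defn}

This is \cite[Definitions 1.3 and 1.17]{HK1} with 2-convexity left out. The family of necks may be empty. Note that $K_t\subset\operatorname{int}K_u$ for $u<t$, since $H>0$.

\begin{thm}[{\cite[Theorems 1.6, 1.8, 1.10 and Corollary 2.30]{HK1}}]\label{compact}
There is $\bar\delta(n,\alpha)>0$ with the following property. Let $K^j_t$, $t\in[-T_j,0]$, be $(\alpha,\delta)$-flows with $\delta\le\bar\delta$ and $T_j\to\infty$. Suppose that $0\in\partial K_0^j$ and that the mean curvatures there are bounded. After passing to a subsequence, there are $R_j\to\infty$ such that the components $\hat K^j_t$ of $K^j_t\cap B(0,R_j)$ containing $0$ satisfy:
\begin{enumerate}
\item[(a)] For any bounded sequence $t_j\le0$, the slices $\hat K^j_{t_j}$, taken before or after surgery, subconverge smoothly on compact sets to a convex domain.
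\item[(b)] If the surgeries performed on $\hat K^j_t$ leave every compact subset of spacetime, then the flows $\hat K^j_t$ converge smoothly on compact subsets of $\R^{n+1}\times(-\infty,0]$ to a smooth ancient $\alpha$-noncollapsed flow of convex domains.
\end{enumerate}
\end{thm}

Two consequences of (a) will be useful. First, if $x_j,y_j\in\hat K^j_{t_j}$ converge to $x,y$, then their distance measured by paths in $K^j_{t_j}$ satisfies
\begin{equation}\label{dist}
d_{K^j_{t_j}}(x_j,y_j)\to|x-y| .
\end{equation}
To see this, push both points slightly into the interior of the convex limit and join them by a segment. Second, a limit is either a half-space or has $H>0$ everywhere. Indeed, where $H=0$ the interior balls of radius $\alpha/H$ converge to a half-space.

\subsection{Entropy}
Put $\rho_r(x)=(4\pi r)^{-n/2}e^{-|x|^2/4r}$ and
$$F_{x_0,r}(M)=\int_M\rho_r(x-x_0),\qquad \lambda(M)=\sup_{x_0\in\R^{n+1},\ r>0}F_{x_0,r}(M).$$
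Then $\Lambda_k=F_{0,1}(S^k(\sqrt{2k})\times\R^{n-k})$ by \cite{CM}. Huisken's monotonicity formula \cite{H2} says that $F_{x_0,t_0-t}(M_t)$ is nonincreasing for $t<t_0$ along a smooth compact flow.

\section{Proof of Theorem \ref{main}.}

Fix $\delta\le\bar\delta$, where $\bar\delta$ is small enough for the statements of Section 2.2. There are three things to prove:
\begin{enumerate}
\item Surgery almost preserves the entropy bound at large scales.
\item A limit at the surgery scale that contains a line is a round cylinder.
\item Shortest paths from low to high curvature produce such lines, and hence separating necks.
\end{enumerate}

\subsection{A monotone quantity across surgeries}

\begin{lem}\label{gauss}
There is $c=c(n)$ such that every $(\alpha,\delta)$-flow $K_t$, $t\in[0,T]$, with surgery radius $s$ satisfies
$$F_{x_0,r}(\partial K_t)\le e^{cs^2/r}\,\lambda(\partial K_0)\qquad\text{for all }x_0\in\R^{n+1},\ r>0,\ t\in[0,T].$$
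\end{lem}

\begin{proof}
We may assume $x_0=0$. Set $a=\log(1/\omega)/(10\Gamma s)$, let $\phi$ be the probability density on $\R^{n+1}$ proportional to $e^{-a|y|}$, and define
$$w_r=\rho_r*\phi .$$
Since $\phi(x-z)\le e^{a|x-x'|}\phi(x'-z)$, we have $w_r(x)\le e^{a|x-x'|}w_r(x')$ for every $r>0$. A surgery ball $B$ has diameter $10\Gamma s$, so $\omega\sup_Bw_r\le\inf_Bw_r$, wherever $B$ is located. By (S5),
$$\int_{\partial K^\sharp\cap B}w_r\ \le\ \omega\,|\partial K^-\cap B|\,\sup_Bw_r\ \le\ \int_{\partial K^-\cap B}w_r .$$
Thus neither surgery nor discarding increases the quantity
$$W(u)=\int_{\partial K_u}w_{r+t-u}=\int_{\R^{n+1}}F_{y,\,r+t-u}(\partial K_u)\,\phi(y)\,dy,\qquad 0\le u\le t .$$
By the second expression and Huisken's formula, $W$ is also nonincreasing between surgery times. Hence
$$\int_{\partial K_t}w_r=W(t)\le W(0)\le\lambda(\partial K_0).$$
Finally, $\phi$ has mean zero and second moment $(n+1)(n+2)a^{-2}=:4cs^2$. Jensen's inequality gives
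$$w_r(x)=\rho_r(x)\int_{\R^{n+1}}\exp\Big(\frac{2\langle x,y\rangle-|y|^2}{4r}\Big)\phi(y)\,dy\ \ge\ e^{-cs^2/r}\rho_r(x),$$
and the lemma follows.
\end{proof}

\subsection{Limits that contain a line}

\begin{lem}\label{line}
In the setting of Theorem \ref{compact}, suppose that the flows have surgery radius $1$ and initial entropy at most $\Pi$. Suppose also that $\hat K^j_0$ converges to a domain $L$ that contains a line and is not a half-space. Then $L$ is a round solid cylinder $D^n\times\R$. Moreover, the full flows $K^j_t$ converge to the corresponding shrinking cylinder, smoothly on compact subsets of $\R^{n+1}\times(-\infty,0]$.
\end{lem}

\begin{proof}
The flows are nested, so every limit in Theorem \ref{compact}(a) contains $L$. Being convex, such a limit is invariant under translation along the line. In particular its normals all lie in one hyperplane.

This rules out nearby surgeries. Suppose that, along a subsequence, a surgery occurs at a bounded time $t_j$ with bounded center $q_j$ in the presurgery slice $\hat K^j_{t_j}$. By \eqref{dist}, a path of bounded length in that slice joins $0$ to $q_j$. The path starts in $K^\sharp$ and ends outside it. The point where it first leaves $K^\sharp$ lies on a new cap, which therefore belongs to the postsurgery slice $\hat K^j_{t_j}$ and stays at bounded distance from $0$. By (S4), the limit of these slices contains a region close to the tip of a standard cap. Its normals do not lie in a hyperplane, a contradiction.

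By Theorem \ref{compact}(b), the flows $\hat K^j_t$ therefore converge to a smooth ancient flow $L_t=L_t'\times\R$ with $L_0=L$. Lemma \ref{gauss} and Fatou's lemma give
$$F_{0,1}\big(|t|^{-1/2}\partial L_t\big)=F_{0,|t|}(\partial L_t)\le e^{c/|t|}\,\Pi\qquad(t<0).$$
So the blow-down in Theorem \ref{blowdown} has $\Lambda_k\le\Pi<\Lambda_{n-2}$, that is, $k\ge n-1$. It also splits off a line, so $k=n-1$. Hence the convex domains $L_t'\subset\R^n$ are compact, and $|t_i|^{-1/2}\partial L'_{t_i}$ converges smoothly to a round sphere. The minimum of $\kappa_1/H$ on $\partial L_t'$ is nondecreasing in $t$ by \cite[Section 4]{H1}. It is at most $1/(n-1)$, and it tends to that value along $t_i\to-\infty$. Thus each $\partial L'_t$ is umbilic, and so it is a round sphere.

It remains to exclude other components of $K^j_t$. Given $R$, choose $t_*<-R$ with $\overline{B(0,R)}\subset\operatorname{int}L_{t_*}$. For large $j$ we have $B(0,R)\subset\hat K^j_{t_*}$, and $\hat K^j_t$ moves smoothly in $B(0,R)$ for $t\in[t_*,0]$. A point of $B(0,R)\setminus\hat K^j_t$ must then have been on $\partial K^j_u$ at some time $u<t$, so it is not in $K^j_t$. Hence $K^j_t=\hat K^j_t$ in $B(0,R)\times[t_*,0]$.
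\end{proof}

\subsection{Existence of separating necks}
On the surgery necks and caps, $H$ is comparable to $H_{neck}$. We always take $\Theta\ge2$ so large that \eqref{ratios} forces $H_{th}<H<H_{trig}$ there.

\begin{prop}\label{separate}
There is $\Theta=\Theta(n,\alpha,\Pi,\delta)$ with the following property. Assume \eqref{ratios}, and suppose that a flow with surgery from $M\in\mathcal M$ has been constructed up to a time $T$ at which $H_{trig}$ is attained. Then a finite family of disjoint strong $\delta$-necks of radius $s=(n-1)/H_{neck}$ separates $\{H=H_{trig}\}$ from $\{H\le H_{th}\}$ in $K_T^-$.
\end{prop}

\begin{proof}
Among the centers of strong $\delta$-necks of radius $s$ at time $T$, choose a maximal subset $Q$ whose points are at mutual distance at least $3s/\delta$. It is finite, and its necks are disjoint. We claim that they separate if $\Theta$ is large.

If not, there is a sequence of counterexamples in which all three ratios in \eqref{ratios} tend to infinity. Rescale so that $s=1$, and shift $T$ to $0$. Then
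$$H_{neck}=n-1,\qquad H^j_{th}\to0,\qquad H^j_{trig}\to\infty,$$
and by \eqref{time} the flows $K^j_t$ are defined on intervals $[-T_j,0]$ with $T_j\to\infty$. Let $\sigma_j$ be a shortest path from $\{H\le H^j_{th}\}$ to $\{H=H^j_{trig}\}$ in the compact set $K^j_0\setminus\bigcup_{q\in Q_j}B(q,3)$.

\medskip
\emph{Step 1: The path stays at distance at least $5$ from $Q_j$.}
Suppose that it enters $B(q,5)$ for some $q\in Q_j$. Its endpoints lie outside this neck, and $B(q,3)$ blocks the neck. So on one side of $q$, the path meets the cross-section at axial distance $10$ both before and after its visit. The arc in between has length at least $10$. Its endpoints can be joined within the cross-section by a path of length at most $3$, contradicting minimality.

It follows that each subarc of $\sigma_j$ of length at most $1$ is a shortest path in all of $K^j_0$, since a shorter competitor could not reach the deleted balls.

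\medskip
\emph{Step 2: Choice of a base point.}
If $y$ is a nearest boundary point to $x\in K^j_0$, then the ball $B(x,|x-y|)$ touches $\partial K_0^j$ from inside at $y$. Hence $|x-y|\le n/H(y)$. Consider the points of $\sigma_j$ that have a nearest boundary point with $H\le n-1$, and those that have one with $H\ge n-1$. These two sets are closed, they cover $\sigma_j$, and each contains an endpoint. So they share a point $x_j$, which has nearest boundary points $y_j,z_j$ with
\begin{equation}\label{base}
H(y_j)\le n-1\le H(z_j),\qquad |x_j-y_j|=|x_j-z_j|\le\frac n{n-1}.
\end{equation}
Translate $y_j$ to the origin and apply Theorem \ref{compact}, so that $\hat K^j_0$ converges to a convex domain $L$. For large $j$ the points $x_j$ and $z_j$ lie in $\hat K_0^j$, because the segments from $x_j$ to $y_j$ and $z_j$ lie in $K^j_0$. By \eqref{base}, $L$ is not a half-space. Thus $H>0$ on $\partial L$.

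\medskip
\emph{Step 3: The paths converge to a line.}
Parametrize $\sigma_j$ by arclength with $\sigma_j(0)=x_j$. The mean curvatures at its two endpoints tend to $0$ and $\infty$, while $0<H<\infty$ on $\partial L$. Therefore the parameter intervals exhaust $\R$, and a subsequence converges to a curve $\sigma:\R\to L$. By Step 1 and \eqref{dist},
$$|\sigma(u)-\sigma(v)|=|u-v|\qquad\text{whenever }|u-v|\le1 .$$
So $\sigma$ is a straight line.

\medskip
Lemma \ref{line} now shows that the flows $K^j_t$ converge to a shrinking round cylinder. By \eqref{base}, its final slice $L$ has radius $1$. A fixed point $q$ on its axis is thus the center of a strong $\delta$-neck of radius $1$ for all large $j$. By maximality, there are $q_j\in Q_j$ with $|q_j-q|<3/\delta$. These points lie in $K^j_0$, so they subconverge to a point of $L$. But every point of $L$ is within distance $2$ of the line $\sigma\subset L$. This contradicts Step 1.
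\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Run the smooth flow until $H_{trig}$ is attained. This happens in finite time, since a compact flow cannot stay smooth forever. Take the necks given by Proposition \ref{separate}, pass to a minimal separating subfamily, and replace its necks by caps. Then discard the components on which $H>H_{th}$ everywhere.

By separation, every component containing a point with $H=H_{trig}$ is discarded. By minimality, each neck joins such a component to one containing a point with $H\le H_{th}$, so exactly one of its two caps is discarded. What remains is $\alpha$-noncollapsed and has $H<H_{trig}$. If it is nonempty, we restart the flow and repeat with the same parameters.

Each round discards a ball of radius $\alpha/H_{trig}$, and the enclosed volume never increases. So the domain is empty after finitely many rounds.
\end{proof}

\section{Application to Topology: Proof of Corollary \ref{topology}.}

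We follow chains of necks as in \cite[Corollary 1.25]{HK1}, with Lemma \ref{line} in place of canonical neighborhoods. Take $\delta=\bar\delta$ and
$$(H_{th},H_{neck},H_{trig})=(h/\Theta,\ h,\ \Theta h).$$
We show that every sufficiently large $h$ works. Otherwise there are $h_j\to\infty$ and discarded components $C_j$ that are neither balls nor solid tori.

Rescale so that $s=1$. Then $H$ is bounded above and below on $\partial C_j$ by positive constants independent of $j$. In particular, the inradius of $C_j$ is bounded. In an $(\alpha,\delta)$-flow we are free to postpone discarding. So after letting $C_j$ flow for a very short time, we may apply Theorem \ref{compact} and Lemma \ref{line} at any base points on $\partial C_j$. Call the resulting convex domains, and their translates, \emph{limits}.

No limit $L$ is compact, since otherwise some $C_j$ would be a ball. So $L$ contains a ray, say with direction $v$. As $u\to\infty$, the translates $L-uv$ increase to a convex set of bounded inradius that contains a line. By a diagonal argument its closure is again a limit, and the convergence is smooth. By Lemma \ref{line} it is a round cylinder. Thus each limit either is a round cylinder, or has exactly one end, along which it is asymptotic to a round cylinder.

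Fix a small $\epsilon>0$. By an $\epsilon$-neck we mean a region that, after scaling, is $\epsilon$-close to the solid unit cylinder in a ball of radius $1/\epsilon$. Some limit is a cylinder, so along a subsequence $C_j$ contains a chain of overlapping $\epsilon$-necks whose length tends to infinity. Extend this chain in both directions for as long as possible. Consecutive necks have nearly the same axis and radius, so the chain forms a tubular neighborhood of a curve. If it closed up, $C_j$ would be $D^n\times S^1$. Hence it gives a tube $D^n\times[0,1]$, which we end at the central cross-sections of the first and last necks.

Take a limit based at either end of the tube. It is not a cylinder, or the chain could be extended. So it has one end, and the cross-section divides it into a compact convex piece and an unbounded piece. The tube lies on the unbounded side, because its volume tends to infinity. For large $j$, the part of $C_j$ beyond the cross-section is therefore a ball attached along that disc. So $C_j$ is a tube closed off by two balls, and is itself a ball. This contradiction proves the first statement.

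Undoing a surgery attaches a $1$-handle. The domain bounded by $M$ is therefore obtained from finitely many balls and solid tori by attaching $1$-handles. It is orientable, so the second statement follows. \qed

\section{Concluding Remarks.}

The entropy bound was used once, to exclude the blow-downs with $k\le n-2$ in Lemma \ref{line}. Uniform 2-convexity excludes them as well. So Sections 3.2 and 3.3 also provide the separating necks needed for the existence theorem of \cite{HK1}, without an analysis of the evolving standard cap.

The constant in Lemma \ref{gauss} does not depend on the diameter of $M$, whereas the large scale estimate in \cite[Section 3.3]{MW} uses a diameter bound. On the other hand, the lemma does not keep $F_{x_0,r}$ below $\Pi$ when $r$ is comparable to $s^2$ or smaller. In \cite{MW} that bound is a step toward Theorem \ref{main}, and it is the reason for the special cap. The argument above shows that the theorem does not depend on it.

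\end{document}
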